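\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Des}{\operatorname{Des}}
\newcommand{\SYT}{\operatorname{SYT}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\tF}{\widetilde F}
\newcommand{\tG}{\widetilde G}

\title[A tableau rule for higher Lie characters]{A tableau rule for almost all multiplicities\\ in higher Lie characters}
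\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thrall's problem asks for a combinatorial interpretation of the multiplicity of an irreducible character $\chi^\nu$ in a higher Lie character $\psi^\lambda$. Let $k$ be the total size of the parts of $\lambda$ greater than $2$. We prove that, if all rows and columns of $\nu$ have length at most $ck^{2/3}$, then the multiplicity counts the standard Young tableaux of shape $\nu$ which pass a polynomial time test. Here $c>0$ is an absolute constant, and the parts of $\lambda$ may be repeated arbitrarily often. The same statement with any constant $c>1$ would solve Thrall's problem completely. In its general form, the rule covers all but a fraction $\exp(-\Omega(n^{1/4}))$ of the pairs of partitions of $n$, and has an analogue for every character induced from a linear character of a centralizer.
\end{abstract}

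\maketitle

\tableofcontents

\section{Introduction}

For partitions $\lambda,\nu\vdash n$, let $\psi^\lambda$ be the higher Lie character and $\chi^\nu$ the irreducible character of $S_n$ which they index. By a theorem of Gessel and Reutenauer~\cite{GR}, for every $J\subseteq[n-1]$,
\[
|\{\pi \text{ of cycle type }\lambda \,:\, \Des(\pi)=J\}|
=\sum_{\nu\vdash n}\langle\psi^\lambda,\chi^\nu\rangle\cdot|\{T\in\SYT(\nu)\,:\,\Des(T)=J\}| .
\]
Adin, Heged\H{u}s and Roichman~\cite{AHR} used this connection to derive an equidistribution theorem, for permutations with odd cycles and with even cycles, from an identity between two sums of higher Lie characters.

Finding a combinatorial interpretation of the individual multiplicities $\langle\psi^\lambda,\chi^\nu\rangle$ is \emph{Thrall's problem}~\cite{Thrall}, open since 1942. The answer is classical if all parts of $\lambda$ are at most $2$. Kra\'skiewicz and Weyman~\cite{KW} settled the case of one part, and Huh, Jung, Kim and Yoo~\cite{HJKY} recently settled the case of two parts. With the Littlewood--Richardson rule, these results cover the cycle types in which no part greater than $2$ occurs more than twice, a vanishing proportion of all partitions. Schocker's general formula~\cite{Schocker} has signs and denominators.

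We solve the problem for almost all pairs $(\lambda,\nu)$. As in~\cite{Pak}, a combinatorial interpretation means membership in $\SP$: the objects counted must be recognizable in time polynomial in $n$. Let $m_a=m_a(\lambda)$ be the number of parts of $\lambda$ equal to $a$, let $\lambda^*$ be obtained from $\lambda$ by deleting all parts equal to $1$ or $2$, and denote
\[
D(\nu):=\max\{\nu_1,\nu'_1\}.
\]

\begin{theorem}\label{t:main}
There are an absolute constant $C$ and a polynomial time test, whose input is a partition $\lambda$ and a standard Young tableau $T$, such that
\begin{equation}\label{e:rule}
\langle\psi^\lambda,\chi^\nu\rangle=|\{T\in\SYT(\nu)\,:\,(\lambda,T)\text{ passes the test}\}|
\end{equation}
for all $\lambda,\nu\vdash n$ with $D(\nu)\le|\lambda^*|^{2/3}/C$.
\end{theorem}

A typical diagram has $D(\nu)=n^{1/2+o(1)}$, far inside this range. On the other hand, the whole problem reappears once the range is enlarged by a constant factor.

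\begin{theorem}\label{t:barrier}
Fix $\varepsilon>0$. If some $\SP$ function agrees with $\langle\psi^\lambda,\chi^\nu\rangle$ whenever $D(\nu)\le(1+\varepsilon)|\lambda^*|^{2/3}$, then $\langle\psi^\lambda,\chi^\nu\rangle$ is in $\SP$ for all $\lambda$ and $\nu$.
\end{theorem}

Theorem~\ref{t:main} is a special case of a more general result. Call a pair $\lambda,\nu\vdash n$ \emph{admissible} if
\begin{equation}\label{e:adm}
m_a(\lambda)\le\left(\frac{|\lambda^*|}{C\,D(\nu)}\right)^{a}\qquad(\forall\,a\ge3).
\end{equation}
Since $m_a\le|\lambda^*|$ for $a\ge3$, the pairs in Theorem~\ref{t:main} are admissible. If $m_a\le2^a$ for all $a\ge3$, then \eqref{e:adm} allows $D(\nu)$ to be linear in $|\lambda^*|$. Let $Z_\lambda$ be the centralizer of a permutation of cycle type $\lambda$.

\begin{theorem}\label{t:general}
The following hold for a suitable absolute constant $C$.
\begin{enumerate}
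\item[(a)] The rule \eqref{e:rule} is valid for all admissible pairs.
\item[(b)] For an admissible pair, $\langle\psi^\lambda,\chi^\nu\rangle>0$ if and only if $\nu$ contains a diagram of size $m_1+2m_2$ with exactly $m_1$ columns of odd length.
\item[(c)] There is a $\SP$ function of $(\lambda,\omega,\nu)$ which equals $\langle\omega\uparrow_{Z_\lambda}^{S_n},\chi^\nu\rangle$ for all admissible pairs and all linear characters $\omega$ of $Z_\lambda$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:almost}
The rule \eqref{e:rule} is valid for all but a fraction $\exp(-\Omega(n^{1/4}))$ of the pairs of partitions of $n$.
\end{corollary}

For trivial $\omega$, part (c) concerns the conjugation action of $S_n$ on one conjugacy class. Pak and Slonim~\cite{PS} recently put the sum of these multiplicities over all classes in $\SP$, leaving the case of a single class open.

The analytic part of the proof also gives a formula with no restriction on $\nu$. Denote $f^\nu:=\chi^\nu(1)$ and $z_\lambda:=|Z_\lambda|$.

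\begin{theorem}\label{t:mean}
There is an absolute constant $C_0$ such that, for every $\nu\vdash n$ and every homogeneous symmetric function $P$ of degree $n$ with rational coefficients,
\[
\langle s_\nu,P\rangle=f^\nu\cdot P\big|_{p_1=1,\ p_2=y_2,\ \ldots,\ p_n=y_n}
\]
for some complex numbers $y_r$ with $|y_r|\le(C_0D(\nu)/n)^{r-1}$.
\end{theorem}

\begin{corollary}\label{c:regular}
If all parts of $\lambda\vdash n$ are at least $5$ and $D(\nu)=O(\sqrt n)$, then
\[
\langle\psi^\lambda,\chi^\nu\rangle=\bigl(1+O(n^{-1/4})\bigr)\,f^\nu/z_\lambda .
\]
\end{corollary}

For rectangles $\lambda=(a^m)$, Adin, Roichman and Tsilevich~\cite{ART} obtained this main term under the assumptions $a\to\infty$ and $m=o(a)$.

\medskip

Our results do not settle Thrall's problem in full. Moreover, $C$ is very large, and the test is arithmetic: it locates $T$ in a list of all tableaux and performs a computation on its position. It is not a natural statistic like the major index.

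The closest earlier work is the paper of Pak and Slonim~\cite{PS}, which gives a $\SP$ rule for almost all Kronecker coefficients. We take two devices from it. The first is effective subtraction, attributed there to Pak and Robichaux, in which a large computable term pays for the negative ones. The second is the removal of fractions by rounding running sums in the rows and columns of a matrix. Their large term is a sum over permutations with short cycles, estimated for typical shapes. Ours is the value at a saddle point, and this is what makes it possible to reach the range of Theorem~\ref{t:barrier} up to a constant. The use of zero-free regions to control an exponentially large sum follows the approach of Barvinok~\cite{Barvinok}. The scale $(D(\nu)/n)^{r-1}$ is familiar from the character bounds of F\'eray and \'Sniady~\cite{FS}.

\medskip

Section~\ref{s:prel} collects notation and two criteria for nonvanishing. Section~\ref{s:zero} gives zero-free regions for Schur functions and for induced characters. In Section~\ref{s:dominant} we expand the inner product of two such functions around a dominant term, and in Section~\ref{s:count} we convert the expansion into a set. The results stated above are deduced in Section~\ref{s:proofs}. Section~\ref{s:roots} contains applications to root enumerators and to the pure braid group.

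\section{Preliminaries}\label{s:prel}

We refer to \cite{Mac,EC2} for symmetric functions. All implied constants in Sections~\ref{s:prel}--\ref{s:count} are absolute.

\subsection{Characters induced from centralizers}

Let $\Lambda_n$ be the space of homogeneous symmetric functions of degree $n$ over $\QQ$, and let $\Lambda_n^\ZZ$ be the integer span of the Schur functions in it. For a multi-index $\alpha=(\alpha_2,\ldots,\alpha_n)$ write
\[
|\alpha|:=\sum_r\alpha_r,\qquad\|\alpha\|:=\sum_r r\alpha_r,\qquad\alpha!:=\prod_r\alpha_r! ,
\]
and let $(n)_j:=n(n-1)\cdots(n-j+1)$. For $P\in\Lambda_n$, the substitution $p_1=1$, $p_r=y_r$ $(r\ge2)$ gives a polynomial
\[
P(y)=\sum_{\|\alpha\|\le n}P_\alpha y^\alpha .
\]
For example, $s_\nu(0)=f^\nu/n!$. By the orthogonality of power sums,
\begin{equation}\label{e:hall}
\langle A,P\rangle=\sum_{\|\alpha\|\le n}(n-\|\alpha\|)!\;\alpha!\;\Bigl(\prod_r r^{\alpha_r}\Bigr)A_\alpha P_\alpha\qquad(\forall A,P\in\Lambda_n).
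\end{equation}

Recall that $Z_\lambda\cong\prod_a G_a\wr S_{m_a}$, where $G_a$ is cyclic of order $a$. A linear character $\omega$ of $Z_\lambda$ is specified by a character $\zeta_a$ of $G_a$ and a sign $\sigma_a=\pm1$ for each $a$; the sign selects the trivial or the sign character of $S_{m_a}$. The \emph{higher Lie character} $\psi^\lambda$ is induced from the character with all $\zeta_a$ primitive and all $\sigma_a=1$.

Denote $P^\omega:=\ch(\omega\uparrow_{Z_\lambda}^{S_n})\in\Lambda^\ZZ_n$. This is the product over $a$ of $h_{m_a}[W_a]$ (if $\sigma_a=1$) or $e_{m_a}[W_a]$ (if $\sigma_a=-1$), where
\[
W_a=\frac1a\sum_{d|a}c_{a,d}\,p_d^{a/d}
\]
and the integer $c_{a,d}$ is the sum of $\zeta_a$ over the elements of order $d$. Thus, with $y_1:=1$,
\begin{equation}\label{e:product}
z_\lambda P^\omega(y)=\prod_aB_{a,m_a},\qquad
\sum_{m\ge0}B_{a,m}\frac{u^m}{m!}=\exp\Bigl(\sum_{r\ge1}k_{a,r}\frac{u^r}r\Bigr),
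\end{equation}
where $k_{a,r}=(\sigma_aa)^{r-1}\sum_{d|a}c_{a,d}\,y_{rd}^{a/d}$. In particular, $P^\omega(0)=1/z_\lambda$. Note that $c_{a,1}=1$ and $\sum_d|c_{a,d}|\le a$. Hence, if $\epsilon\le1$ and $|y_r|\le\epsilon^{r-1}$ for all $r$, then
\begin{equation}\label{e:kbounds}
|k_{a,1}-1|\le a\,\epsilon^{a/2},\qquad|k_{a,r}|\le a^r\epsilon^{a(r-1)}\quad(r\ge2).
\end{equation}

\subsection{Two criteria for nonvanishing}

The first criterion is an instance of Dobrushin's induction on ratios~\cite{Dob}.

\begin{lemma}\label{l:ratio}
Let $\sum_mB_mu^m/m!=\exp(\sum_rk_ru^r/r)$, with $k_1\ne0$. If
\[
\sum_{r=2}^N\left(\frac{2N}{|k_1|}\right)^{r-1}|k_r|\le\frac{|k_1|}2,
\]
then $B_N\ne0$.
\end{lemma}

\begin{proof}
Differentiation gives
\begin{equation}\label{e:rec}
B_m=\sum_{r=1}^m(m-1)_{r-1}\,k_rB_{m-r}.
\end{equation}
We claim that $|B_m|\ge\frac12|k_1||B_{m-1}|$ for $1\le m\le N$. By induction, $|B_{m-r}|\le(2/|k_1|)^{r-1}|B_{m-1}|$. The terms with $r\ge2$ in \eqref{e:rec} therefore contribute at most $\frac12|k_1||B_{m-1}|$ in absolute value, and the claim follows.
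\end{proof}

The second criterion is a form of Grace's theorem.

\begin{lemma}\label{l:grace}
Let $\E$ be a linear functional on the polynomials in $z$ of degree at most $N$, and let $\varrho>0$. Assume that $\E[(1+uz)^N]\ne0$ whenever $|u|<1/\varrho$. Then $\E[p]\ne0$ for every $p$ of degree at most $N$ with no zeros in $|z|\le\varrho$.
\end{lemma}

\begin{proof}
Write $p=p(0)\prod_{i=1}^N(1+u_iz)$ with $|u_i|<1/\varrho$. The function $\E[\prod_i(1+u_iz)]$ is symmetric and multi-affine in the $u_i$. By the Grace--Walsh--Szeg\H{o} theorem~\cite[Ch.~3]{RS}, any value which such a function takes with all arguments in a disc is also taken at some point $(u,\ldots,u)$ with $u$ in that disc.
\end{proof}

\section{Zero-free regions}\label{s:zero}

\begin{definition}
A symmetric function $P\in\Lambda_n$ is \emph{$\epsilon$-zero-free} if $P(y)\ne0$ for all complex $y$ with $|y_r|\le\epsilon^{r-1}$ $(2\le r\le n)$.
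\end{definition}

\subsection{Schur functions}

Throughout, let $c:=10^{-8}$.

\begin{proposition}\label{p:schur}
For every partition $\nu$, the Schur function $s_\nu$ is $(c/D(\nu))$-zero-free.
\end{proposition}

Denote $D:=D(\nu)$. Let $U_h$ be the linear operator on polynomials defined by
\[
U_hz^k:=z(z-h)\cdots(z-(k-1)h),
\]
and let $U:=U_{1/D}$. We say that a polynomial has \emph{type} $(j;a,b)$ if it has exactly $j$ zeros in $|z|<a$, counted with multiplicity, and none in $a\le|z|\le b$.

\begin{lemma}\label{l:annulus}
Let $p$ have degree at most $3D$ and type $(j;a,b)$, where $a\ge50$ and $b\ge4a$. Then both $Up$ and $U^{-1}p$ have type $(j;2a,b/2)$.
\end{lemma}

\begin{proof}
Fix $0<h\le1/D$ and a point $x$ with $2a\le|x|\le b/2$. Consider either of the two functionals $\E[q]:=(U_h^{\pm1}q)(x)$. As formal series in $u$,
\[
U_he^{uz}=(1+hu)^{z/h},\qquad U_h^{-1}e^{uz}=\exp\bigl(z(e^{hu}-1)/h\bigr).
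\]
In both cases, $\E[e^{u(w+z-x)}]=\exp(\sum_rk_ru^r/r)$ with $k_1=w$ and $|k_r|\le|x|h^{r-1}$ for $r\ge2$. Let $N:=3D$. If $|w|\ge|x|/2\ge50$, then
\[
\sum_{r\ge2}\left(\frac{2N}{|w|}\right)^{r-1}|k_r|\le|x|\sum_{r\ge2}\left(\frac6{|w|}\right)^{r-1}\le\frac{12|x|}{|w|}\le24\le\frac{|w|}2,
\]
so $\E[(w+z-x)^N]\ne0$ by Lemma~\ref{l:ratio}. Also $\E[1]=1$. Since $p$ has no zeros in the disc $|z-x|\le|x|/2$, Lemma~\ref{l:grace} in the variable $z-x$ gives $\E[p]\ne0$.

Thus $U_h^{\pm1}p$ has no zeros in $2a\le|z|\le b/2$ for any $h\in[0,1/D]$. It depends continuously on $h$ and equals $p$ for $h=0$, so the number of zeros in $|z|<2a$ is always $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:schur}]
By homogeneity, we may multiply each $p_r$ by $D^r$. We then have to show that $s_\nu\ne0$ under a specialization
\[
\sum_kh_kz^k=e^{Dz}e^{W(z)},\qquad W(z)=D\sum_{r=2}^nt_r\frac{z^r}r,\qquad|t_r|\le c^{r-1}.
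\]
Let $g$ be the Taylor polynomial of $e^W$ of degree $2D$. For $|z|\le3200$ we have $|W|\le D/4$. By Cauchy's estimate, for $|z|\le800$,
\[
|e^W-g|\le e^{D/4}\sum_{k>2D}4^{-k}<e^{-D/4}\le|e^W| .
\]
So $g$ has no zeros in $|z|\le800$. The same holds for $g_\tau(z):=g(\tau z)$, $0\le\tau\le1$.

Let $\ell$ be the number of parts of $\nu$, and let $l_i:=\nu_i+\ell-i<2D$. By the Jacobi--Trudi identity, $s_\nu=0$ exactly if there is a nonzero polynomial $q$ of degree less than $\ell$ with $[z^{l_i}]\,q\,g\,e^{Dz}=0$ for all $i$. For any polynomial $p$,
\[
[z^l]\,p(z)e^{Dz}=\frac{D^l}{l!}\,(Up)(l/D).
\]
Let $x_i:=l_i/D$; these are distinct points of $[0,2)$. It suffices to prove the following statement for $j=\ell$.
\begin{enumerate}
\item[$(*_j)$] For all $\tau\in[0,1]$, there is no nonzero $q$ of degree less than $j$ such that $U(qg_\tau)$ vanishes at $x_1,\ldots,x_j$.
\end{enumerate}
This is vacuous for $j=0$. Assume $(*_j)$ for some $j<\ell$. Then there is a unique monic $q_\tau$ of degree $j$ such that $E_\tau:=U(q_\tau g_\tau)$ vanishes at $x_1,\ldots,x_j$, and $q_\tau$ is continuous in $\tau$. Note that $\deg E_\tau\le3D$.

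Call $\tau$ \emph{good} if all zeros of $q_\tau$ lie in $|z|<200$. If $\tau$ is good, then $q_\tau g_\tau$ has type $(j;200,800)$, so $E_\tau$ has type $(j;400,400)$ by Lemma~\ref{l:annulus}. Its $j$ small zeros must be $x_1,\ldots,x_j$. Therefore $E_\tau(x_{j+1})\ne0$, and $E_\tau$ has type $(j;50,400)$. Applying Lemma~\ref{l:annulus} to $U^{-1}E_\tau$, we find that all zeros of $q_\tau$ lie in $|z|<100$.

The set of good $\tau$ is thus both open and closed in $[0,1]$. It contains $0$, by Lemma~\ref{l:annulus} applied to $E_0=\prod_{i\le j}(z-x_i)$. Hence $E_\tau(x_{j+1})\ne0$ for all $\tau$. Every $q$ of degree at most $j$ for which $U(qg_\tau)$ vanishes at $x_1,\ldots,x_j$ is a multiple of $q_\tau$, so $(*_{j+1})$ follows.
\end{proof}

\subsection{Induced characters}

\begin{proposition}\label{p:induced}
Let $\lambda\vdash n$ have all parts at least $3$, and assume that $m_a\epsilon^a\le100^{-a}$ for all $a$. Then $P^\omega$ is $\epsilon$-zero-free for every linear character $\omega$ of $Z_\lambda$.
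\end{proposition}

\begin{proof}
Fix $a$ with $m:=m_a\ge1$, so that $\epsilon\le1/100$. By \eqref{e:kbounds}, $|k_{a,1}|\ge1/2$ and
\[
\sum_{r=2}^m(4m)^{r-1}|k_{a,r}|\le a\sum_{r\ge2}(4a\cdot100^{-a})^{r-1}\le\frac14 .
\]
By Lemma~\ref{l:ratio}, none of the factors in \eqref{e:product} vanishes.
\end{proof}

We shall need to rescale the coefficients of a zero-free function.

\begin{lemma}\label{l:multiplier}
If $P\in\Lambda_n$ is $\epsilon$-zero-free, then the polynomial
\[
P^\sharp(y):=\sum_{\|\alpha\|\le n}\frac{(n)_{|\alpha|}}{(n)_{\|\alpha\|}}\,P_\alpha y^\alpha
\]
has no zeros with $|y_r|\le2^{-7}(\epsilon n/8)^{r-1}$ $(2\le r\le n)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:grace} twice, with $N=n$.

First let $\E[z^j]:=1/(n)_j$. Then $\E[(1+uz)^n]=\sum_{j\le n}u^j/j!$. For $|u|<n/8$ this differs from $e^u$ by at most $\sum_{j>n}(e/8)^j<e^{-n/8}$, so it is nonzero. Applying $\E$ to $P(z^2y_2,\ldots,z^ny_n)$ shows that
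\[
P^\flat(y):=\sum_\alpha P_\alpha y^\alpha/(n)_{\|\alpha\|}
\]
is nonzero when $|y_r|\le(n/8)^r\epsilon^{r-1}$ for all $r$.

Next let $\E[z^j]:=(n)_j$. Then $\E[(1+uz)^n]=n!\,[v^n]\,e^v(1+uv)^n$. This is the number $B_n$ of Lemma~\ref{l:ratio}, with $k_1=1+nu$ and $|k_r|=n|u|^r$ for $r\ge2$. That lemma shows it is nonzero for $|u|<1/(16n)$. Applying $\E$ to $P^\flat(zy)$ gives the claim.
\end{proof}

\section{A dominant term for the inner product}\label{s:dominant}

\subsection{Main result}

\begin{proposition}\label{p:dominant}
There is an absolute integer constant $C_0$ with the following property. Let $\nu\vdash n$, $n\ge2$, and let $P\in\Lambda_n$ be $(C_0D(\nu)/n)$-zero-free with $P(0)>0$. Then there is a rational number $q_0\ge2^{-n}f^\nu P(0)$ such that
\[
|\langle s_\nu,P\rangle-q_0|\le q_0/100 .
\]
\end{proposition}

The proof occupies the rest of this section. It gives an exact expansion, Lemma~\ref{l:expansion}, which is the input for Section~\ref{s:count}. For $P=P^\omega$, every number constructed below can be computed in polynomial time. Indeed, $s_\nu(y)$ is a Jacobi--Trudi determinant and $P^\omega(y)$ is given by \eqref{e:product} and \eqref{e:rec}. Derivatives, and components with given $|\alpha|$ and $\|\alpha\|$, are obtained by interpolation.

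\subsection{A bilinear form}

Denote $D:=D(\nu)$ and, for $2\le r\le n$,
\[
\theta_r:=2^{-r}(c/D)^{r-1},\qquad\eta_r:=2^{-r-7}(C_0D/8)^{r-1},\qquad w_r:=\frac r{\theta_r\eta_r}.
\]
Let $\delta\le1/10$ be a small absolute constant, to be fixed in the proof of Lemma~\ref{l:expansion}. The numbers $w_r$ do not depend on $D$, and we choose $C_0$ so large that $w_r\le\delta^r$ for all $r\ge2$.

Products of vectors, such as $\theta t$, are taken coordinatewise, and $a\cdot u:=\sum_{r\ge2}a_ru_r$. For $A\in\Lambda_n$ define
\[
F_A(t):=n!\,A(\theta t),\qquad F:=F_{s_\nu},\qquad G(t):=P^\sharp(\eta t).
\]
Then $F(0)=f^\nu$ and $G(0)=P(0)$. By Proposition~\ref{p:schur} and Lemma~\ref{l:multiplier},
\begin{equation}\label{e:FG}
F(t)\ne0\quad\text{and}\quad G(t)\ne0\qquad\text{whenever }|t_r|\le2^r\quad(2\le r\le n).
\end{equation}
For polynomials $X,Y$ of degree at most $n$, let
\[
[X,Y]:=\sum_{|\alpha|\le n}\frac{\alpha!\,w^\alpha}{(n)_{|\alpha|}}\,X_\alpha Y_\alpha .
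\]
Then \eqref{e:hall} becomes $\langle A,P\rangle=[F_A,G]$.

Identify $X$ with the homogeneous form $X(x_1;x):=x_1^nX(x/x_1)$. Given rational vectors $a,b$ with $\kappa:=1+\sum_rw_ra_rb_r\ne0$, define
\begin{equation}\label{e:subst}
\tF_A(u):=F_A\Bigl(1-\frac{a\cdot u}\kappa\,;\ \Bigl(1-\frac{a\cdot u}\kappa\Bigr)wb+u\Bigr),\qquad
\tG(v):=G\Bigl(\frac1\kappa-b\cdot v\,;\ \frac{wa}\kappa+v\Bigr),
\end{equation}
and $\tF:=\tF_{s_\nu}$.

\begin{lemma}\label{l:invariance}
For every $A\in\Lambda_n$ we have $\langle A,P\rangle=[\tF_A,\tG]$.
\end{lemma}

\begin{proof}
Consider the bilinear form $(x,y):=x_1y_1+\sum_{r\ge2}x_ry_r/w_r$ on $\CC^n$. By the multinomial theorem,
\[
[(\,\cdot\,,y)^n,(x,\,\cdot\,)^n]=(x,y)^n .
\]
Powers of linear forms span the forms of degree $n$. It follows that $[X\circ S,Y\circ S']=[X,Y]$ whenever the linear maps $S,S'$ satisfy $(Su,S'v)=(u,v)$ for all $u,v$. In terms of the standard basis, the maps in \eqref{e:subst} are
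\[
Se_1=(1;wb),\quad Se_r=e_r-\frac{a_r}\kappa Se_1,\qquad S'e_1=\frac1\kappa(1;wa),\quad S'e_r=e_r-b_re_1\qquad(r\ge2).
\]
One checks directly that $(Se_i,S'e_j)=(e_i,e_j)$ for all $i,j$.
\end{proof}

\subsection{The saddle point}

We now choose $a$ and $b$ so as to almost remove the linear terms of $\tF$ and $\tG$. Let $R:=\lceil\log_2n\rceil$, and let $X^{(j)}$ denote the homogeneous component of degree $j$ of a polynomial $X$.

\begin{lemma}\label{l:saddle}
There are an absolute constant $K\ge1$, independent of $\delta$ once $\delta$ is small enough, and rational vectors $a,b$ with $a_r=b_r=0$ for $r>R$, such that
\[
q_0:=\tF(0)\,\tG(0)\ge2^{-n}f^\nu P(0)
\]
and, for $X\in\{\tF,\tG\}$, $1\le j\le n$ and $\|\xi\|_\infty\le1$,
\begin{equation}\label{e:components}
|X^{(j)}(\xi)|\le K^j(n/j)^{j/2}\,|X(0)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi:=\nabla F/(nF)$ and $\gamma:=\nabla G/(nG)$. If $\|t\|_\infty\le2$ and $|h_r|=2^{r-1}$, then by \eqref{e:FG} the polynomial $z\mapsto F(t+zh)$ has no zeros in $|z|\le1$. Its logarithmic derivative at $0$ therefore has absolute value at most $n$. Choosing the phases of $h$ suitably gives
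\begin{equation}\label{e:gradient}
\sum_r2^{r-1}|\phi_r(t)|\le1\qquad(\|t\|_\infty\le2).
\end{equation}
In particular $\|\phi(t)\|_1\le1/2$. By Cauchy's estimate, $\phi$ is $\frac12$-Lipschitz from $\ell^\infty$ to $\ell^1$ on $\|t\|_\infty\le1$. The same holds for $\gamma$.

On the set of real pairs $(a,b)$ with $\|a\|_1,\|b\|_1\le1$ we have $|\kappa-1|\le\delta^2$. The map
\[
(a,b)\longmapsto\bigl(\kappa\,\phi(wb),\ \kappa\,\gamma(wa)\bigr)
\]
sends this set to pairs of norm at most $0.51$, and has Lipschitz constant $O(\delta^2)$. So it has a fixed point. By \eqref{e:gradient}, the coordinates of the fixed point with $r>R$ have total absolute value $O(1/n)$. Iterate the map $O(\log n)$ times, rounding each coordinate to $O(\log n)$ binary digits, and then replace the coordinates with $r>R$ by zeros. This yields rational $a,b$ in the set, satisfying
\begin{equation}\label{e:residual}
\|\phi(wb)-a/\kappa\|_1=O(1/n),\qquad\|\gamma(wa)-b/\kappa\|_1=O(1/n).
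\end{equation}

We have $q_0=F(wb)G(wa)\kappa^{-n}$. The real polynomial $z\mapsto F(zwb)$ has no zeros in $|z|\le\delta^{-2}$, so $F(wb)\ge(1-\delta^2)^nF(0)$, and similarly for $G$. This gives the bound on $q_0$.

By Euler's identity for homogeneous forms, with $\phi=\phi(wb)$ and $\gamma=\gamma(wa)$,
\[
\frac{\nabla\tF(0)}{\tF(0)}=n\Bigl(\phi-\frac a\kappa\Bigr),\qquad
\frac{\nabla\tG(0)}{\tG(0)}=n\kappa\bigl(\gamma-(1-(wa)\cdot\gamma)\,b\bigr).
\]
The second expression vanishes when $\gamma=b/\kappa$. By \eqref{e:residual}, both have $\ell^1$-norm $O(1)$.

For $\|u\|_\infty,\|v\|_\infty\le1/2$, the points $(x_1;x)$ in \eqref{e:subst} satisfy $|x_1|\ge0.4$ and $|x_r/x_1|\le2$. So $\tF$ and $\tG$ have no zeros there. Consequently, for $X$ and $\xi$ as in the statement,
\[
X(z\xi)/X(0)=\prod_{i=1}^n(1+z\rho_i),\qquad|\rho_i|\le2,\qquad\Bigl|\sum_i\rho_i\Bigr|=O(1).
\]
Since $|1+x|\le\exp(\operatorname{Re}x+|x|^2/2)$, this product is at most $\exp(O(|z|)+2n|z|^2)$ in absolute value. Cauchy's estimate on the circle $|z|=\sqrt{j/n}$ gives \eqref{e:components}.
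\end{proof}

\subsection{Proof of Proposition~\ref{p:dominant}}

For $r>R$, the variable $u_r$ enters \eqref{e:subst} only through the $r$-th coordinate. The degree of $\tF_A$ in $u_r$ is therefore at most $d_r$, where $d_r:=n$ for $r\le R$ and $d_r:=\lfloor n/r\rfloor$ for $r>R$. The same is true for $\tG$. Let $M_r$ be the least power of $2$ greater than $d_r$. Then
\begin{equation}\label{e:grid}
\prod_rM_r\le(2n)^R\prod_{r\le n}\frac{2n}r=2^{O(n)}.
\end{equation}

Let $\I$ be the set of triples $I=(\alpha,\xi,\xi')$ such that $|\alpha|\le n$ and, for each $r$, we have $\alpha_r<M_r$ and
\[
\xi_r^{M_r}=(\xi'_r)^{M_r}=1\quad\text{if }\alpha_r>0,\qquad\xi_r=\xi_r'=0\quad\text{if }\alpha_r=0 .
\]
The triple with $\alpha=0$ is denoted $0$. Put $M(\alpha):=\prod_{r:\,\alpha_r>0}M_r$ and, with $j=|\alpha|$,
\begin{equation}\label{e:term}
q_A(I):=\frac{\alpha!\,w^\alpha}{(n)_j}\cdot\frac{\tF_A^{(j)}(\xi)\,\tG^{(j)}(\xi')}{M(\alpha)^2\prod_{r:\,\alpha_r>0}(\xi_r\xi_r')^{\alpha_r}} .
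\end{equation}
Finally, let $\bar q_A(I)\in\QQ$ be the average of the Galois conjugates of $q_A(I)$. The vectors $a,b$ are fixed, so $\bar q_A(I)$ is linear in $A$.

\begin{lemma}\label{l:expansion}
For every $A\in\Lambda_n$ we have $\langle A,P\rangle=\sum_{I\in\I}\bar q_A(I)$. Moreover, $\bar q_{s_\nu}(0)=q_0$ and
\[
|\bar q_{s_\nu}(I)|\le q_0\,32^{-\|\alpha\|}M(\alpha)^{-2}\qquad(\forall I\in\I).
\]
\end{lemma}

\begin{proof}
By the degree bounds, averaging over $\xi_r$ extracts exactly the coefficient of $u_r^{\alpha_r}$, and similarly for $\xi'_r$. Thus $\sum_Iq_A(I)=[\tF_A,\tG]=\langle A,P\rangle$. This number is rational, so averaging over conjugates does not change it.

Now use \eqref{e:components}, together with $\alpha!\le j^j$, $(n)_j\ge(n/e)^j$ and $w^\alpha\le\delta^{\|\alpha\|}$, to get
\[
|q_{s_\nu}(I)|\le q_0\,\delta^{\|\alpha\|}(eK^2)^jM(\alpha)^{-2}.
\]
Fix $\delta\le1/(32eK^2)$. Since $j\le\|\alpha\|$, the required bound holds for $q_{s_\nu}(I)$. Its conjugates are terms with the same $\alpha$, so the bound holds for $\bar q_{s_\nu}(I)$ as well.
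\end{proof}

There are at most $2^l$ multi-indices with $\|\alpha\|=l$, and each occurs in at most $M(\alpha)^2$ triples. The terms with $I\ne0$ thus contribute at most $q_0\sum_{l\ge2}16^{-l}<q_0/100$ in absolute value. This proves Proposition~\ref{p:dominant}. \qed

\section{From the expansion to a set}\label{s:count}

\subsection{Main result}

\begin{proposition}\label{p:count}
Let $C$ be a sufficiently large absolute constant. Let $\lambda,\nu\vdash n\ge1$ be an admissible pair with $\lambda=\lambda^*$, let $\omega$ be a linear character of $Z_\lambda$, and denote $\mu:=\langle s_\nu,P^\omega\rangle$. Then $\mu>0$, and there is a set
\[
\mathcal S(\lambda,\omega,\nu)\subseteq\{0,1,\ldots,2\mu-1\}
\]
of size $\mu$, membership in which can be decided in polynomial time given $\lambda$, $\omega$ and $\nu$.
\end{proposition}

Take $C\ge100\,C_0$. By \eqref{e:adm} and Proposition~\ref{p:induced}, Section~\ref{s:dominant} applies to $P:=P^\omega$. All hook lengths of $\nu$ are less than $2D$, so $f^\nu\ge(n/(2eD))^n$. Also,
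\[
z_\lambda\le\prod_{a:\,m_a>0}(am_a)^{m_a}\le\Bigl(\frac{2n}{CD}\Bigr)^n .
\]
Hence
\begin{equation}\label{e:large}
q_0\ge\bigl(C/(8e)\bigr)^n .
\end{equation}

The terms in Lemma~\ref{l:expansion} are not integers. To round them, we compare that expansion with a second one, whose terms are integers but are not small.

In a set of tuples, a \emph{cylinder} is the subset obtained by fixing the values of some initial coordinates. If each coordinate takes polynomially many values, then an initial segment of the lexicographic order is a disjoint union of polynomially many cylinders.

\subsection{An integral decomposition of a Schur function}

Let $(a_1,\ldots,a_d\,|\,b_1,\ldots,b_d)$ be the Frobenius notation for $\nu$, so that $d\le\sqrt n$. Let $M$ be the least integer such that $M\ge n$ and $M\equiv1\pmod{15}$.

Let $\mathcal X$ be the disjoint union of the $(M+1)$-st roots of unity, with sign $\varepsilon=1$, and the $M$-th roots of unity, with sign $\varepsilon=-1$. Let $\mathcal Y$ be obtained by multiplying the elements of $\mathcal X$ by a fixed primitive $15$-th root of unity, keeping the signs. For every polynomial $p$ of degree less than $M$ and every $0\le i<M$,
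\begin{equation}\label{e:quadrature}
\sum_{x\in\mathcal X}\varepsilon(x)\,x^{-i}p(x)=\sum_{y\in\mathcal Y}\varepsilon(y)\,y^{-i}p(y)=[z^i]\,p(z).
\end{equation}
All these points lie in $\KK:=\QQ(\zeta)$, where $\zeta$ is a root of unity of order $15M(M+1)$. For $x\in\mathcal X$ and $y\in\mathcal Y$, the order of $y/x$ is divisible by two distinct primes. Hence $x-y$ is a unit in $\ZZ[\zeta]$, by \cite[Proposition 2.8]{Wash}. Let $\Pi:\KK\to\QQ$ take the coefficient of $1$ in the basis $1,\zeta,\zeta^2,\ldots$ of $\KK$. Then $\Pi(1)=1$ and $\Pi(\ZZ[\zeta])=\ZZ$.

Let $H(z):=\sum_kh_kz^k$ and $\J:=\mathcal X^d\times\mathcal Y^d$. For $J=(x_1,\ldots,x_d,y_1,\ldots,y_d)\in\J$, let $\mathcal A_J$ be the homogeneous component of degree $n$ of the symmetric function
\begin{equation}\label{e:AJ}
\det\left(\varepsilon(x_i)\varepsilon(y_j)\,x_i^{-a_i}(-y_j)^{-b_j}\,\frac{H(x_i)/H(y_j)}{x_i-y_j}\right)_{i,j=1}^d ,
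\end{equation}
and let $A_J:=\Pi(\mathcal A_J)$, with $\Pi$ applied to the coefficients.

\begin{lemma}\label{l:integral}
We have $A_J\in\Lambda_n^\ZZ$ and $\sum_JA_J=s_\nu$. The sum of $A_J$ over a cylinder of $\J$ can be evaluated in polynomial time at any point with coordinates in a cyclotomic field of polynomial degree.
\end{lemma}

\begin{proof}
The entries of \eqref{e:AJ} are $\ZZ[\zeta]$-combinations of products of the $h_k$, so $A_J\in\Lambda_n^\ZZ$.

In each term of the determinant, every $x_i$ and every $y_j$ occurs in exactly one entry. Summing over a cylinder therefore amounts to summing each entry over those of its two variables which are not fixed. The resulting determinant can be computed, modulo degree $n+1$, by a division-free algorithm~\cite{Berk}. Here we work in the tensor product of $\KK$ with the given field, which has polynomial dimension over $\QQ$, and apply $\Pi$ at the end.

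Now sum over all of $\J$, discarding symmetric functions of degree greater than $n$. We have
\[
\frac{H(x)/H(y)}{x-y}=\frac1{x-y}+\sum_{i,j\ge0}s_{(i|j)}\,x^i(-y)^j ;
\]
see \cite[\S I.3]{Mac}. By \eqref{e:quadrature}, the summed entry in position $(i,j)$ is $s_{(a_i|b_j)}$ plus a constant. The constants affect only degrees less than $n$. The component of degree $n$ is thus $\det(s_{(a_i|b_j)})$, which equals $s_\nu$ by Giambelli's formula.
\end{proof}

\subsection{Rounding}

Regard $I\in\I$ as a tuple whose first coordinate is $|\alpha|$, followed by the triples $(\alpha_r,\xi_r,\xi'_r)$ for $r=2,\ldots,n$. Order $\I$ and $\J$ lexicographically, and consider the rational matrix
\[
v(J,I):=\bar q_{A_J}(I)\qquad(J\in\J,\ I\in\I).
\]
By Lemmas~\ref{l:expansion} and~\ref{l:integral}, row $J$ sums to the \emph{integer} $\langle A_J,P\rangle$, and column $I$ sums to $\bar q_{s_\nu}(I)$.

\begin{lemma}\label{l:prefix}
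The sum of an initial segment of any row or column of $v$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
It suffices to sum over a cylinder. For fixed $I$, the number $q_A(I)$ is an explicit linear combination of polynomially many values of $A$. So the claim for columns follows from Lemma~\ref{l:integral}.

Fix a row $J$. We first show that $F_{\mathcal A_J}$ is an explicit linear combination of polynomially many $n$-th powers of linear forms. Up to the scalar factor coming from \eqref{e:AJ}, $\mathcal A_J$ is the component of degree $n$ of $\exp(\sum_rc_rp_r/r)$, where $c_r=\sum_i(x_i^r-y_i^r)$. Up to the same factor, the coefficient of $t^\alpha$ in $F_{\mathcal A_J}$ is
\[
\varphi(\|\alpha\|)\,\frac{g^\alpha}{\alpha!},\qquad\text{where }g_r:=\frac{\theta_rc_r}r,\quad
\varphi(l):=\begin{cases}(n)_l\,c_1^{n-l},&\text{if }l\le n;\\0,&\text{if }l>n.\end{cases}
\]
The coefficient of $t^\alpha$ in $(1+\sum_r\tau\sigma^rg_rt_r)^n$ is $(n)_{|\alpha|}\,\tau^{|\alpha|}\sigma^{\|\alpha\|}g^\alpha/\alpha!$. By solving Vandermonde systems, we can write the function $\varphi(l)/(n)_j$, for $0\le l\le n^2$ and $0\le j\le n$, as a linear combination of the functions $\sigma^l\tau^j$ with integers $1\le\sigma\le n^2+1$ and $1\le\tau\le n+1$. This gives the required expression, and the linear substitution \eqref{e:subst} preserves its form.

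Now consider the cylinder in which $|\alpha|=j$ and the triples with $r\le k$ are fixed. Let $i:=j-\sum_{r\le k}\alpha_r$. Substitute the fixed $\xi_r$ into $\tF_{A_J}^{(j)}$ and the fixed $\xi'_r$ into $\tG^{(j)}$, and let $X$ and $Y$ be the components of degree $i$ in the remaining variables. Summation over the remaining roots of unity extracts coefficients exactly. Hence the sum of \eqref{e:term} over the cylinder is an explicit constant times
\[
\sum_{|\beta|=i}\beta!\,w^\beta X_\beta Y_\beta ,
\]
where $\beta$ is indexed by $r>k$. By the previous paragraph, $X$ is the image under $\Pi$ of an explicit combination of polynomially many powers $(\sum_rl_ru_r)^i$. For one such power, the sum equals $i!\,Y(wl)$, which we can compute. It remains to apply $\Pi$ and to average over Galois conjugates.
\end{proof}

The next step is the rounding procedure of Pak and Slonim~\cite{PS}. Let $[x]$ denote the result of rounding $x$ to an integer in the direction of zero.

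\begin{lemma}\label{l:round}
There are integers $\Delta(J,I)$ of absolute value at most $3$, computable in polynomial time, such that
\begin{equation}\label{e:integer}
\mu=[q_0]+\sum_{I\ne0}[\bar q_{s_\nu}(I)]+\sum_{J,I}\Delta(J,I).
\end{equation}
\end{lemma}

\begin{proof}
Define
\begin{align*}
v_1(J,I)&:=\Bigl[\sum_{I'\le I}v(J,I')\Bigr]-\Bigl[\sum_{I'<I}v(J,I')\Bigr],\\
v_2(J,I)&:=\Bigl[\sum_{J'\le J}v(J',I)\Bigr]-\Bigl[\sum_{J'<J}v(J',I)\Bigr].
\end{align*}
Both are computable by Lemma~\ref{l:prefix}, and both differ from $v(J,I)$ by less than $2$. Row $J$ of $v_1$ telescopes to $\langle A_J,P\rangle$, so the entries of $v_1$ sum to $\mu$. Column $I$ of $v_2$ telescopes to $[\bar q_{s_\nu}(I)]$. Take $\Delta:=v_1-v_2$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:count}}

Let $B=2^L$ be the power of $2$ with $q_0/16<B\le q_0/8$. We label the terms in the two sums of \eqref{e:integer} by binary words.

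Let $I=(\alpha,\xi,\xi')\ne0$ and $l:=\|\alpha\|$. The label of $I$ begins with $0$, then $l$ ones, then $0$. The next $l-1$ bits encode the weakly increasing composition of $l$ with $\alpha_r$ parts equal to $r$. The last $2\log_2M(\alpha)$ bits encode $\xi$ and $\xi'$. The label of a pair $(J,I)$ is $1$ followed by an encoding of the pair of a fixed length. This length is $O(n)$, by \eqref{e:grid} and $|\J|=(2M+1)^{2d}$.

No label is a prefix of another, and labels can be recognized and decoded in polynomial time. Let $u(x)$ be the term with label $x$. Then
\[
|u(x)|\le B\cdot2^{-\operatorname{length}(x)} .
\]
For the first sum this follows from Lemma~\ref{l:expansion}, since $l\ge2$. For the second it follows from \eqref{e:large}, provided that $C$ is large enough. In particular, $u(x)=0$ if $x$ has more than $L$ letters.

Write the integers $0\le k<B$ as words of length $L$. For each label $x$ with $u(x)\ne0$, \emph{mark} the first $|u(x)|$ of these integers which begin with $x$, giving the mark the sign of $u(x)$. There are enough such integers, and none is marked twice. The mark of $k$ can be found in polynomial time by examining the prefixes of $k$.

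Start from the set $\{0,1,\ldots,[q_0]-1\}$. Delete every $k$ with a negative mark, and insert $[q_0]+k$ for every $k$ with a positive mark. Call the result $\mathcal S(\lambda,\omega,\nu)$. By \eqref{e:integer} it has $\mu$ elements. Finally, $\mu\ge[q_0]-B>0$, and all elements are less than $[q_0]+B\le2\mu$. \qed

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorems~\ref{t:general} and~\ref{t:main}]
Let $(\lambda,\nu)$ be admissible, and let $k:=|\lambda^*|$. For every $\theta\subseteq\nu$ of size $k\ge1$, the pair $(\lambda^*,\theta)$ is admissible, since $D(\theta)\le D(\nu)$. Let $\mathcal S(\theta)$ be the set given by Proposition~\ref{p:count} for this pair and the character $\omega$ which induces $\psi^{\lambda^*}$. For $k=0$, put $\mathcal S(\varnothing):=\{0\}$.

For $k\ge1$, the character $\omega$ is not real, because the parts of $\lambda^*$ are at least $3$. The real character $\chi^\theta$ contains $\omega$ and $\bar\omega$ equally often, so $2\langle\psi^{\lambda^*},\chi^\theta\rangle\le f^\theta$. Therefore $\mathcal S(\theta)\subseteq\{0,\ldots,f^\theta-1\}$.

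Number the tableaux in $\SYT(\theta)$ from $0$, ordering them by the row of the largest entry, then by the row of the next largest, and so on. The number of a given tableau can be computed in polynomial time, by the hook length formula. Declare that $T\in\SYT(\nu)$ passes the test if both of the following conditions hold.
\begin{enumerate}
\item[(i)] The entries $1,\ldots,k$ form a tableau, of shape $\theta$ say, whose number belongs to $\mathcal S(\theta)$.
\item[(ii)] The remaining entries rectify, by jeu de taquin, to the row-by-row filling of a diagram with exactly $m_1$ columns of odd length.
\end{enumerate}
The function $h_{m_2}[e_2]$ is the sum of $s_\eta$ over the diagrams of size $2m_2$ with all columns even~\cite[\S I.8]{Mac}. By Pieri's rule, $h_{m_1}h_{m_2}[e_2]$ is the sum of $s_\eta$ over the diagrams of size $n-k$ with exactly $m_1$ odd columns. Hence, with $\eta$ ranging over these diagrams,
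\begin{equation}\label{e:LR}
\langle\psi^\lambda,\chi^\nu\rangle=\sum_{\theta,\eta}c^\nu_{\theta\eta}\,\langle\psi^{\lambda^*},\chi^\theta\rangle .
\end{equation}
The Littlewood--Richardson coefficient $c^\nu_{\theta\eta}$ counts the standard tableaux of shape $\nu/\theta$ which rectify to a fixed tableau of shape $\eta$; see \cite[Ch.~7, Appendix 1]{EC2}. This proves (a), and with it Theorem~\ref{t:main}.

By Proposition~\ref{p:count}, $\langle\psi^{\lambda^*},\chi^\theta\rangle>0$ for every $\theta\subseteq\nu$ of size $k$. So \eqref{e:LR} is positive exactly if some $\eta$ is contained in $\nu$. This proves (b).

For a general linear character, the parts of size $1$ contribute a factor $h_{m_1}$ or $e_{m_1}$. The parts of size $2$ contribute one of $h_{m_2}[h_2]$, $h_{m_2}[e_2]$, $e_{m_2}[h_2]$, $e_{m_2}[e_2]$. Each of these is a multiplicity-free sum of Schur functions over an explicit family of diagrams~\cite[\S I.8]{Mac}. Part (c) thus follows from Proposition~\ref{p:count} and the Littlewood--Richardson rule.
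\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:almost}]
Let $p(n)$ be the number of partitions of $n$. At most $p(n-j)$ partitions of $n$ have $m_a\ge j$ for a given $a$, and at most $p(n-j)$ have first row of length $j$. By the Hardy--Ramanujan formula, $p(n-j)/p(n)=O(ne^{-j/\sqrt n})$. Hence, outside a fraction $\exp(-\Omega(n^{1/4}))$ of the pairs, $m_a\le n^{3/4}$ for all $a$ and $D(\nu)\le n^{3/4}/(2C)$. For large $n$ we then have $|\lambda^*|\ge n/2$, so the right-hand side of \eqref{e:adm} is at least $n^{a/4}\ge n^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:barrier}]
We pad the input, using the rectangular symmetries of plethysm coefficients; compare~\cite{BOR}. Let $N\ge n$, let $V=\CC^N$, and let $W$ be the irreducible $GL(V)$-module with character $s_{(2,1)}=\ch\psi^{(3)}$. Then $W$ has dimension $M=(N^3-N)/3$, and $\bigwedge^MW=(\det V)^{N^2-1}$. Since $s_{(2,1)}$ is self-conjugate of odd degree,
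\[
\ch(\operatorname{sign}\otimes\,\psi^{(3^m)})=e_m[s_{(2,1)}],
\]
which is the character of $\bigwedge^mW$.

Suppose that $\lambda$ has no part equal to $3$. Let $\tilde\lambda:=\lambda\cup(3^M)$, and define $\tilde\nu$ by $\tilde\nu'_i:=\nu'_i+N^2-1$ for $1\le i\le N$. In $N$ variables, $\ch(\operatorname{sign}\otimes\,\psi^{\tilde\lambda})$ equals $\ch(\operatorname{sign}\otimes\,\psi^\lambda)$ times $(x_1\cdots x_N)^{N^2-1}$. Therefore $\langle\psi^\lambda,\chi^\nu\rangle=\langle\psi^{\tilde\lambda},\chi^{\tilde\nu}\rangle$.

Suppose instead that $\lambda=(3^m)$. Let $\tilde\lambda:=(3^{M-m})$ and $\tilde\nu'_i:=N^2-1-\nu'_{N+1-i}$ for $1\le i\le N$. The same equality now follows from $\bigwedge^{M-m}W\cong\bigwedge^MW\otimes(\bigwedge^mW)^*$.

In both cases $D(\tilde\nu)\le N^2+N$ and $|\tilde\lambda^*|\ge N^3-2N$. So the new pair lies in the assumed range if $N$ also exceeds a constant depending on $\varepsilon$. For general $\lambda$, the function $\ch\psi^\lambda$ is a product of two factors of these kinds. The Littlewood--Richardson rule and the closure of $\SP$ under sums and products complete the proof.
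\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mean}]
The case $n=1$ is trivial. Otherwise, let $\beta:=\langle s_\nu,P\rangle/f^\nu$. Then $P-\beta p_1^n$ is orthogonal to $s_\nu$. By Proposition~\ref{p:dominant}, applied to this function or to its negative, it cannot be $(C_0D(\nu)/n)$-zero-free. Thus $P(y)=\beta$ for some $y$ in the stated region.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:regular}]
Let $\epsilon:=C_0D(\nu)/n=O(n^{-1/2})$, and assume that $n$ is so large that $n\epsilon^5\le1/2$. By Theorem~\ref{t:mean} and \eqref{e:product}, we have $z_\lambda\langle\psi^\lambda,\chi^\nu\rangle/f^\nu=\prod_aB_{a,m_a}$ at a point where \eqref{e:kbounds} holds. This product is a polynomial in the $k_{a,1}-1$ and the $k_{a,r}$ $(r\ge2)$, with nonnegative coefficients and constant term $1$. Its distance from $1$ can only grow if we replace these arguments by the upper bounds in \eqref{e:kbounds}. After the replacement $B_{a,m}$ is nondecreasing in $m$, and \eqref{e:rec} gives
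\[
B_{a,m}\le B_{a,m-1}\bigl(1+a\epsilon^{5/2}+2an\epsilon^5\bigr)\qquad(1\le m\le m_a).
\]
The distance is therefore at most $\exp(n\epsilon^{5/2}+2n^2\epsilon^5)-1=O(n^{-1/4})$.
\end{proof}

\section{Root enumerators and the pure braid group}\label{s:roots}

We conclude with two applications to sums over conjugacy classes. Let $\rho_k(g)$ be the number of $x\in S_n$ with $x^k=g$. By Scharf's theorem~\cite{Scharf}, $\rho_k$ is the sum of $\psi^\lambda$ over the partitions $\lambda\vdash n$ all of whose parts divide $k$. Its multiplicities are the higher Frobenius--Schur indicators of $S_n$.

\begin{corollary}
There is a $\SP$ function of $(k,\nu)$ which equals
\[
\langle\rho_k,\chi^\nu\rangle=\frac1{n!}\sum_{x\in S_n}\chi^\nu(x^k)
\]
for all odd $k$ and all $\nu\vdash n$ with $D(\nu)\le n^{2/3}/(2C)$.
\end{corollary}

\begin{proof}
The partitions $\lambda$ in Scharf's sum have no part equal to $2$. By Pieri's rule, only those with $m_1\le\nu_1$ contribute. For these, $|\lambda^*|\ge n-D(\nu)\ge n/2$, so Theorem~\ref{t:main} applies. Count the pairs $(\lambda,T)$ which pass the test.
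\end{proof}

Let $PB_n$ be the pure braid group. Lehrer and Solomon~\cite{LS} proved that the character of $S_n$ on $H^i(PB_n;\CC)$ is a sum, over the partitions $\lambda\vdash n$ with $n-i$ parts, of characters induced from explicit linear characters of $Z_\lambda$. Each such partition has $|\lambda^*|\ge n-2(n-i)=2i-n$. Theorem~\ref{t:general}(c) therefore gives the following.

\begin{corollary}
There is a $\SP$ function of $(i,\nu)$ which equals the multiplicity of $\chi^\nu$ in $H^i(PB_n;\CC)$ whenever $2i>n$ and $D(\nu)\le(2i-n)^{2/3}/C$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AHR}
R.\ M.\ Adin, P.\ Heged\H{u}s and Y.\ Roichman,
{\em Descent set distribution for permutations with cycles of only odd or only even lengths},
arXiv:2502.03507.

\bibitem{ART}
R.\ M.\ Adin, Y.\ Roichman and N.\ Tsilevich,
{\em Asymptotics of higher Lie characters},
arXiv:2509.12904.

\bibitem{Barvinok}
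A.\ Barvinok,
Combinatorics and Complexity of Partition Functions,
Springer, Cham, 2016.

\bibitem{Berk}
S.\ J.\ Berkowitz,
{\em On computing the determinant in small parallel time using a small number of processors},
Inform.\ Process.\ Lett.~{\bf 18} (1984), 147--150.

\bibitem{BOR}
E.\ Briand, R.\ Orellana and M.\ Rosas,
{\em Rectangular symmetries for coefficients of symmetric functions},
Electron.\ J.\ Combin.~{\bf 22}(3) (2015), Paper 3.15.

\bibitem{Dob}
R.\ L.\ Dobrushin,
{\em Estimates of semi-invariants for the Ising model at low temperatures},
Amer.\ Math.\ Soc.\ Transl.\ Ser.~2, {\bf 177} (1996), 59--81.

\bibitem{FS}
V.\ F\'eray and P.\ \'Sniady,
{\em Asymptotics of characters of symmetric groups related to Stanley character formula},
Ann.\ of Math.~{\bf 173} (2011), 887--906.

\bibitem{GR}
I.\ M.\ Gessel and C.\ Reutenauer,
{\em Counting permutations with given cycle structure and descent set},
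J.\ Combin.\ Theory Ser.~A~{\bf 64} (1993), 189--215.

\bibitem{HJKY}
J.\ Huh, W.-S.\ Jung, J.\ S.\ Kim and M.\ Yoo,
{\em Thrall's problem for two rows},
arXiv:2605.17880.

\bibitem{KW}
W.\ Kra\'skiewicz and J.\ Weyman,
{\em Algebra of coinvariants and the action of a Coxeter element},
Bayreuth.\ Math.\ Schr.~{\bf 63} (2001), 265--284.

\bibitem{LS}
G.\ I.\ Lehrer and L.\ Solomon,
{\em On the action of the symmetric group on the cohomology of the complement of its reflecting hyperplanes},
J.\ Algebra~{\bf 104} (1986), 410--424.

\bibitem{Mac}
I.\ G.\ Macdonald,
Symmetric Functions and Hall Polynomials, 2nd ed.,
Oxford Univ.\ Press, 1995.

\bibitem{Pak}
I.\ Pak,
{\em What is a combinatorial interpretation?},
in: Open Problems in Algebraic Combinatorics, Proc.\ Sympos.\ Pure Math.~110, Amer.\ Math.\ Soc., 2024, 191--260.

\bibitem{PS}
I.\ Pak and Z.\ Slonim,
{\em Almost all Kronecker coefficients have a combinatorial interpretation},
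arXiv:2612.28645.

\bibitem{RS}
Q.\ I.\ Rahman and G.\ Schmeisser,
Analytic Theory of Polynomials,
Oxford Univ.\ Press, 2002.

\bibitem{Scharf}
T.\ Scharf,
{\em Die Wurzelanzahlfunktion in symmetrischen Gruppen},
J.\ Algebra~{\bf 139} (1991), 446--457.

\bibitem{Schocker}
M.\ Schocker,
{\em Multiplicities of higher Lie characters},
J.\ Aust.\ Math.\ Soc.~{\bf 75} (2003), 9--21.

\bibitem{EC2}
R.\ P.\ Stanley,
Enumerative Combinatorics, Vol.~2,
Cambridge Univ.\ Press, 1999.

\bibitem{Thrall}
R.\ M.\ Thrall,
{\em On symmetrized Kronecker powers and the structure of the free Lie ring},
Amer.\ J.\ Math.~{\bf 64} (1942), 371--388.

\bibitem{Wash}
L.\ C.\ Washington,
Introduction to Cyclotomic Fields, 2nd ed.,
Springer, New York, 1997.

\end{thebibliography}
\end{document}
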